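\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of Liu's theorem]{A short proof of Liu's theorem on 3-manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G.~Liu's theorem that a complete open 3-manifold with $\Ric\ge0$ has a split universal cover unless it is diffeomorphic to $\R^3$. One integration by parts on a stable minimal surface reduces the problem to the soul theorem.
\end{abstract}
\maketitle

\section{Introduction}

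How much of the topology of a complete manifold is determined by the condition $\Ric\ge0$? For surfaces the condition means that the sectional curvature is nonnegative, and the answer goes back to Cohn-Vossen \cite{CV}.

In dimension three, the closed case was settled by Hamilton \cite{H} with the Ricci flow. Schoen and Yau \cite{SY} used minimal surfaces to show that $\R^3$ is the only open 3-manifold carrying a complete metric with $\Ric>0$. Open 3-manifolds with $\Ric\ge0$ were then classified by Anderson--Rodr\'iguez \cite{AR} and Shi \cite{Sh} when the curvature is bounded, by Zhu \cite{Z} when $\Ric>0$ at some point, and finally by Liu \cite{L} with no extra hypothesis. The minimal surface approach starts from the following fact.

\begin{theorem}[Schoen--Yau \cite{SY}, Fischer-Colbrie--Schoen \cite{FS}]\label{thm1}
Let $\Sigma$ be a complete, simply connected, stable minimal surface immersed in a Riemannian 3-manifold, with unit normal $\nu$. If $\Ric\ge0$ at the points of $\Sigma$, then $\Sigma$ is totally geodesic and $\Ric(\nu,\nu)\equiv0$.
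\end{theorem}

Only the curvature along $\Sigma$ matters here. Indeed, stability and the Gauss equation make $-\Delta+K$ a nonnegative operator, where $K$ is the Gaussian curvature. Hence $\Sigma$ is conformally a sphere or a plane by \cite{FS}, and one can test the stability inequality with cutoffs that tend to $1$ and have energy tending to $0$.

The purpose of this note is to give a short proof of the full classification.

\begin{theorem}[Liu \cite{L}]\label{thm2}
Suppose that $(M,g)$ is a complete noncompact 3-manifold with $\Ric\ge0$ which is not diffeomorphic to $\R^3$. Then its universal cover is a Riemannian product $N\times\R$, with $N$ a complete surface of nonnegative curvature.
\end{theorem}

We keep two ideas of \cite{L}: deforming the metric to force a stable surface through a prescribed point, and comparing nearby surfaces to obtain a Jacobi field $f$. Both are carried out in full below. The proof is shorter for three reasons.
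\begin{itemize}
\item The main difficulty is that $f$ may change sign. Liu handles this by classifying the nodal lines of $f$, applying Picard's theorem, and solving a differential inequality in conformal coordinates. We replace all of this by computing the divergence of one vector field.
\item We do not construct a foliation or extend a local product structure. We only check, at one point at a time, that the sectional curvature is nonnegative. The soul theorem then finishes the proof.
\item Least area disks serve whether or not $M$ is simply connected. So the geometric argument is run only once, and no minimization in a homology class is needed.
\end{itemize}
Liu's method was developed for scalar curvature in \cite{CCE,CEM}, where the ambient curvature is also read off from a Jacobi field. There the surfaces are arranged to be disjoint, so that the field has a sign. A different proof of Theorem \ref{thm2}, which extends to singular spaces, is due to Cucinotta, Magnabosco and Semola \cite{CMS}. It uses RCD theory, the Cheeger--Naber slicing theorem, the generalized Margulis lemma and simplicial volume. The contractible case also follows from the work of You and Zhang \cite{YZ} on nonnegative scalar curvature.

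As Liu observed, Theorem \ref{thm2} bears on a conjecture of Milnor \cite{Mi}, which is now known to fail in high dimensions \cite{BNS}.

\begin{conj}
Complete manifolds with $\Ric\ge0$ have finitely generated fundamental groups.
\end{conj}

\begin{cor}[\cite{L}]
The conjecture holds for 3-manifolds.
\end{cor}

\begin{proof}[Proof of the corollary]
The compact case and $\R^3$ are clear. Any other such manifold has nonnegative sectional curvature by Theorem \ref{thm2}, so it has the homotopy type of its compact soul \cite{CG2}.
\end{proof}

\begin{center}
\bf Acknowledgment
\end{center}

The reduction to aspherical manifolds and the use of least area disks come from \cite{SY}. Our conformal deformation is a one-step version of Ehrlich's local one \cite{E}, which is iterated in \cite{L}. Moving all critical points into a small ball is a device familiar from Carleman estimates \cite{FI}. The cutoff argument at the end of the lemma is Gaffney's \cite{Ga}.

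\section{Proof of the theorem}

Manifolds are connected. By a \emph{stable surface} we mean a complete, simply connected, immersed stable minimal surface. It need not be proper. Besides Theorem \ref{thm1} and the Cohn-Vossen inequality, we use the following standard results.

\begin{enumerate}
\item[(a)] (Splitting theorem \cite{CG1}.) A complete manifold with $\Ric\ge0$ that contains a line is a Riemannian product $N\times\R$.

\item[(b)] (Soul theorem \cite{CG2}.) A complete open manifold with nonnegative sectional curvature is diffeomorphic to the normal bundle of a compact, totally convex submanifold without boundary.

\item[(c)] (\cite{Ed,HP}, with the Poincar\'e conjecture \cite{P}.) A contractible open 3-manifold is diffeomorphic to $\R^3$ if it is simply connected at infinity. This means that for every compact set $C$, all loops outside some larger compact set are null-homotopic in the complement of $C$.

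\item[(d)] (Plateau problem \cite{Mo,O,Gu}.) In a complete 3-manifold that is cylindrical outside a compact set, a null-homotopic smooth Jordan curve bounds a disk of least area, and this disk is smoothly immersed in its interior.

\item[(e)] (Compactness, from the curvature estimate of \cite{S}.) Let $g_k$ be metrics on a 3-manifold converging smoothly on compact sets to a complete metric $g$. Let $\Sigma_k$ be two-sided immersed stable $g_k$-minimal surfaces with base points $x_k$ whose images $p_k$ converge to $p$. Assume that the closed intrinsic balls of radius $r_k$ about $x_k$ are compact, where $r_k\to\infty$. Then a subsequence converges to a stable surface $F\colon\Sigma\to(M,g)$ with a base point $x$ such that $F(x)=p$.
\end{enumerate}

Convergence in (e) has its usual meaning for pointed immersions. There are functions $u_k$, defined on domains exhausting $\Sigma$ and tending to $0$ smoothly on compact sets, such that the normal graph $y\mapsto\exp_{F(y)}(u_k(y)\nu(y))$ locally parametrizes $\Sigma_k$ and takes the value $p_k$ at points $y_k\to x$. We have replaced the limit by its universal cover, which is again stable \cite{FS}.

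\medskip
\noindent\emph{Proof of Theorem \ref{thm2}.}

By (a) it is enough to find a line in the universal cover $\widetilde M$. Suppose that there is none. We shall show that $M$ has nonnegative sectional curvature and then obtain a contradiction from (b).

\medskip
\noindent\emph{Step 1. Some cover $X$ of $M$ contains a compact set $C$ and smooth Jordan curves $\sigma_i\subset X\setminus C$, leaving every compact set, that are null-homotopic in $X$ but not in $X\setminus C$.}

Recall that an oriented open 3-manifold $X$ has one end exactly when the map $H_2(X)\cong H^1_c(X)\to H^1(X)$ is injective. Since $\widetilde M$ contains no line, it has one end, so $H_2(\widetilde M)=0$. By the Hurewicz and Whitehead theorems $\widetilde M$ is contractible. Thus $M$ is an aspherical manifold, and $\pi_1(M)$ is torsion free.

If $\pi_1(M)$ is trivial, take $X=M$ and apply (c). Otherwise, let $X$ be the quotient of $\widetilde M$ by the group generated by the square of a nontrivial deck transformation. Then $X$ is orientable and homotopy equivalent to a circle. In particular $H_2(X)=0$ and $X$ has one end.

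Let $C$ be a smooth loop generating $\pi_1(X)$. A regular fiber $S$ of a smooth homotopy equivalence $X\to\mathbb S^1$ is a properly embedded oriented surface with intersection number $S\cdot C=\pm1$. Exhaust $X$ by compact smooth domains $\Omega_i$ with connected complements, such that $C\subset\operatorname{int}\Omega_i$ and $\partial\Omega_i$ is transverse to $S$. In the connected manifold $X\setminus\operatorname{int}\Omega_i$, the cycle $\partial(S\cap\Omega_i)$ is homologous to a single smooth Jordan curve $\sigma_i$. So $\sigma_i$ bounds a 2-chain whose intersection number with $C$ is $\pm1$. As $\pi_1(X)$ is abelian, $\sigma_i$ is null-homotopic in $X$. As $H_2(X)=0$, every disk spanning $\sigma_i$ has the same intersection number with $C$, and therefore meets $C$.

\medskip
\noindent\emph{Step 2. Every point $p$ of $(X,g)$ lies on a stable surface.}

We first note that for any complete metric on $X$, some stable surface meets $C$. Choose a compact smooth domain whose interior contains a null-homotopy of $\sigma_i$ and the closed $i$-neighborhood of $C$. Change the metric near its boundary, away from these sets, so that the interior becomes complete with cylindrical ends. By (d), $\sigma_i$ bounds a least area disk there, and by Step 1 this disk meets $C$. Take a point of intersection as base point. Its intrinsic distance to the boundary of the disk, and to the region where the metric was changed, tends to infinity with $i$. Now apply (e).

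Next let $B$ be a small open ball about $p$, and let $\Omega\supset C\cup\overline B$ be a connected, relatively compact open set with smooth boundary. Take a Morse function $\psi$ on $\overline\Omega$ that is positive in $\Omega$, with $\psi=0$ and $\nabla\psi\ne0$ on $\partial\Omega$. After composing with a diffeomorphism supported in $\Omega$, we may assume that its finitely many critical points lie in $B$. Put $\chi(s)=e^{-a/s}$, and define a smooth function $\varphi$ on $X$ by $\varphi=\chi(\psi)$ in $\Omega$ and $\varphi=0$ elsewhere.

As $a\to\infty$, the ratio $\chi''/\chi'=(a-2s)/s^2$ tends to infinity uniformly on $(0,\max\psi]$. Since $|\nabla\psi|$ has a positive lower bound on $\overline\Omega\setminus B$, we can fix $a$ so that on $\Omega\setminus B$
\[
\nabla^2\varphi+(\Delta\varphi)g=\chi''\,(d\psi\otimes d\psi+|\nabla\psi|^2g)+\chi'\,(\nabla^2\psi+(\Delta\psi)g)\ge\chi' g .
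\]
The complete metric $g(t)=e^{-2t\varphi}g$ has Ricci tensor
\[
\Ric_{g(t)}=\Ric_g+t\,(\nabla^2\varphi+(\Delta\varphi)g)+t^2(d\varphi\otimes d\varphi-|\nabla\varphi|^2g).
\]
On $\Omega\setminus B$ this is at least $t\chi'(1-t\chi'|\nabla\psi|^2)g$, which is positive for all small $t>0$. Outside $\Omega$ it equals $\Ric_g\ge0$. By Theorem \ref{thm1}, a stable surface for $g(t)$ that meets $C$ must therefore meet $B$. Shrink $B$ to $p$, and choose $t$ so small each time that the metrics converge smoothly to $g$. Then (e) gives a stable surface for $g$ through $p$.

\medskip
\noindent\emph{Step 3. Every $p\in X$ lies on a stable surface $\Sigma$ carrying a function $f\not\equiv0$ with}
\begin{equation}\label{jacobi}
\nabla^2f=-f\tau,\qquad\text{\emph{where} }\ \tau(v,w)=\langle R(v,\nu)\nu,w\rangle .
\end{equation}

Let $p_k$ have normal coordinates $(k^{-1},k^{-2},k^{-3})$ centered at $p$, and let $\Sigma_k$ be a stable surface through $p_k$. Pass to a limit $\Sigma$ through $p$, with $x$, $y_k$ and $u_k$ as in (e). All these surfaces are totally geodesic by Theorem \ref{thm1}. In particular, a neighborhood of $x$ in $\Sigma$ lies in a linear plane in the normal coordinates. Such a plane contains at most two of the $p_k$, so $u_k(y_k)\ne0$ for large $k$.

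The normal exponential map pulls $g$ back to a metric $ds^2+h_s$ near $\Sigma\times\{0\}$, where $h_s=h_0-s^2\tau+O(s^3)$. The geodesic equations of this metric show that a totally geodesic graph $s=u(y)$ satisfies
\[
\nabla^2_{h_s}u\,(v,v)=\tfrac12\,\partial_sh_s(v,v)+du(v)\,\partial_sh_s(\nabla_{h_s}u,v)\qquad\text{at }s=u(y).
\]
Now $\partial_sh_s=-2s\tau+O(s^2)$, and the connections of $h_s$ and $h_0$ differ by $O(s^2)$. Since $u_k\to0$ in $C^1$, it follows that
\begin{equation}\label{graph}
|\nabla^2u_k+u_k\tau|\le o(1)\,|u_k|
\end{equation}
uniformly on compact subsets of $\Sigma$.

Set $\varepsilon_k=|u_k(x)|+|\nabla u_k(x)|$. By \eqref{graph} and Gronwall's inequality along geodesics from $x$, on each ball $B_r(x)\subset\Sigma$ we have $|u_k|+|\nabla u_k|\le c(r)\varepsilon_k$ for large $k$. Thus $\varepsilon_k>0$, and the functions $u_k/\varepsilon_k$ are locally bounded in $C^2$. A subsequence converges locally in $C^1$, and then by \eqref{graph} in $C^2$. The limit $f$ solves \eqref{jacobi} and has $|f(x)|+|\nabla f(x)|=1$.

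\medskip
\noindent\emph{Step 4. The sectional curvature at $p$ is nonnegative.}

Let $K$ be the Gaussian curvature of $\Sigma$. By Theorem \ref{thm1} and the Gauss equation,
\begin{equation}\label{gauss}
\operatorname{tr}\tau=\Ric(\nu,\nu)=0,\qquad Kh_0+\tau=\Ric|_{T\Sigma}\ge0 .
\end{equation}
So the eigenvalues of $\tau$ are $\pm\lambda$ with $0\le\lambda\le K$. In view of \eqref{jacobi}, the following lemma applies to $f$.

\begin{lemma}
Let $\Sigma$ be a complete simply connected surface with $K\ge0$. Let $f$ be a harmonic function on $\Sigma$ whose Hessian has eigenvalues $\pm\mu$, where $0\le\mu\le K|f|$. Then $\nabla^2f\equiv0$.
\end{lemma}

\begin{proof}
Put
\[
w=1+|\nabla f|^2,\qquad q=\tfrac12\log w,\qquad Y=\frac{\nabla q}{\sqrt{1+f^2}} .
\]
We have $|\nabla w|=2\mu|\nabla f|$, and Bochner's formula gives $\Delta w=4\mu^2+2K|\nabla f|^2$. Hence
\[
|\nabla q|=\frac{\mu|\nabla f|}{w}\le\frac{K|f|\,|\nabla f|}{w},\qquad
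\Delta q=\frac{2\mu^2}{w^2}+\frac{K|\nabla f|^2}{w}.
\]
It follows that $|Y|\le K$ and
\[
\sqrt{1+f^2}\,\dv Y=\Delta q-\frac{f\langle\nabla f,\nabla q\rangle}{1+f^2}\ \ge\ \Delta q-\frac{K|\nabla f|^2}{w}=\frac{2\mu^2}{w^2}.
\]
By the Cohn-Vossen inequality \cite{CV}, or Gauss--Bonnet if $\Sigma$ is compact, $\int_\Sigma K\le4\pi$. Let $\eta\ge0$ be a compactly supported Lipschitz function with $|\nabla\eta|\le1/r$ that equals $1$ on the ball $B_r$ about a fixed point. Then
\[
\int_{B_r}\dv Y\le\int_\Sigma\eta\dv Y=-\int_\Sigma\langle\nabla\eta,Y\rangle\le\frac{4\pi}{r}.
\]
Letting $r\to\infty$ gives $\dv Y\equiv0$, so $\mu\equiv0$.
\end{proof}

Thus $\nabla f$ is parallel. As $f\not\equiv0$, the set $\{f\ne0\}$ is dense, and \eqref{jacobi} gives $\tau\equiv0$. Moreover $\Ric(\nu,\cdot)=0$, because $\Ric\ge0$ and $\Ric(\nu,\nu)=0$. By \eqref{gauss}, $\Ric=K(g-\nu\otimes\nu)$ at $p$. In dimension three, the plane with unit normal $n$ has sectional curvature
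\[
\tfrac12\Scal-\Ric(n,n)=K\langle n,\nu\rangle^2\ge0 .
\]
This completes Step 4.

\medskip
Since $p$ was arbitrary, $M$ has nonnegative sectional curvature. Its soul, given by (b), is not a point, because $M$ is not diffeomorphic to $\R^3$. The preimage $Z$ of the soul in $\widetilde M$ is a deformation retract of $\widetilde M$. So $Z$ is a contractible manifold of positive dimension without boundary, and is therefore noncompact. It is also closed and totally convex, so it contains arbitrarily long minimizing segments of $\widetilde M$. Deck transformations move their midpoints into a fixed compact set, and a subsequence then converges to a line. This contradiction proves Theorem \ref{thm2}.
\qed

\begin{remark}
As in \cite{L}, the Poincar\'e conjecture enters only through (c), when $M$ is simply connected. The corollary does not depend on it.
\end{remark}

\end{document}
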